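\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Qs}{\mathcal{Q}^{\sharp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\scalar}[1]{\langle #1\rangle}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Gaussian minimizers for kernels of any signature]{Gaussian minimizers for Gaussian kernels\\ of any signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

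\begin{abstract}
Barthe and Wolff proved that centered Gaussian functions determine the best constant in an inverse Brascamp-Lieb inequality, under a condition on the signature of the kernel. We show that this condition can be dropped as soon as the functions with positive exponents have their barycenters at the origin. The exponents may have both signs, and no log-concavity is assumed. In the same generality we describe all the extremal functions, and we characterize the data for which the constant is positive.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
A theorem of Lieb \cite{Lieb} reduces the norm of a multilinear operator with a Gaussian kernel to a finite-dimensional problem. We are concerned with the corresponding lower bounds. Let $H,H_1,\ldots,H_m$ be Euclidean spaces, let $B_k\colon H\to H_k$ be surjective linear maps, let $\Q$ be a quadratic form on $H$, and let
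\[
c_1,\ldots,c_{m^+}>0>c_{m^++1},\ldots,c_m .
\]
By a \emph{tuple} we mean a family $f=(f_1,\ldots,f_m)$ of measurable functions $f_k\colon H_k\to[0,\infty)$ with $0<\int f_k<\infty$. With the convention $0\cdot\infty=0$, put
\[
\Phi_f(x)=e^{-\Q(x)}\prod_{k=1}^m f_k(B_kx)^{c_k},\qquad
J(f)=\frac{\int_H\Phi_f}{\prod_{k=1}^m\big(\int_{H_k}f_k\big)^{c_k}},\qquad
I=\inf_{\mathcal{CG}}J .
\]
The last infimum is over tuples of centered Gaussian functions. Let $B_+=(B_1,\ldots,B_{m^+})$, which takes values in $H_+=H_1\times\cdots\times H_{m^+}$, and let $s^+(\Q)$ be the number of positive eigenvalues of $\Q$. The following result extends the reverse H\"older inequality of Chen, Dafnis and Paouris \cite{CDP}.

\begin{theorem}[Barthe and Wolff {\cite[Theorems 1.4 and 2.9]{BW}}]\label{th:BW}
Suppose that
\begin{equation}\label{eq:BW}
\Q \text{ is positive definite on }\ker B_+\quad\text{and}\quad \dim H\ge s^+(\Q)+\dim H_+ .
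\end{equation}
Then $\inf J=I$.
\end{theorem}

If the first condition holds and the second fails, then translates of Gaussian functions bring $J$ down to zero, although $I$ may be positive \cite[Proposition 2.7 and Example 2.13]{BW}. Such data are important in convex geometry. For the kernel $e^{\scalar{x_1,x_2}}$, Nakamura and Tsuji \cite{NT0} proved that $J\ge I$ on even functions and deduced the Blaschke-Santal\'o inequality. Cordero-Erausquin, Fradelizi and Langharst \cite{CFL} extended this to centered functions.

For general kernels, the known results require log-concavity. When all exponents are positive, Nakamura and Tsuji proved that $J(f)\ge I$ for even log-concave functions and coordinate projections $B_k$ \cite{NT1}, and then for centered log-concave functions and arbitrary $B_k$ \cite{NT2}. They expected the log-concavity assumption to be unnecessary \cite[Section 1.2]{NT1}. Milman, Nakamura and Tsuji \cite{MNT} obtained a forward-reverse inequality with an arbitrary kernel, again for log-concave functions. Courtade and Wang \cite{CW} treated centered functions in the limiting, Blaschke-Santal\'o type, problem where the integral of $\Phi_f$ is replaced by its supremum and all exponents are positive. In that problem duality reduces matters to log-concave functions.

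We remove the log-concavity assumption, for exponents of both signs. We then determine the cases of equality and the data for which $I>0$.

\subsection{Notation and main results}
The indices $i,l$ always belong to $\{1,\ldots,m^+\}$, the index $j$ to $\{m^++1,\ldots,m\}$, and $k$ to $\{1,\ldots,m\}$. A tuple is \emph{normalized} if all the $f_k$ are probability densities, and \emph{even} if all the $f_k$ are even. It \emph{has barycenter} $a=(a_i)\in H_+$ if each $f_i$ has a finite first moment and $a_i=\int yf_i/\int f_i$. It is \emph{centered} if it has barycenter $0$. The last two notions put no constraint on the functions $f_j$.

\begin{theorem}\label{th:main}
If $\Q$ is positive definite on $\ker B_+$, or if $B_+$ is onto, then
\[
\inf_{f\text{ centered}}J(f)=\inf_{f\text{ even}}J(f)=I .
\]
If both assumptions fail, then the two infima are $0$ while $I=+\infty$.
\end{theorem}

When both assumptions hold, every $a\in H_+$ has a unique preimage $x_a$ under $B_+$ which is $\Q$-orthogonal to $\ker B_+$. We define the \emph{reduced kernel}
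\[
\Qs(a)=\Q(x_a)=\min\{\Q(x):\ B_+x=a\}.
\]
A quadratic form and its symmetric bilinear form are denoted by the same letter, and $\rad\Q=\{x:\Q(x,\cdot)=0\}$. Note that $\rad\Qs=B_+(\rad\Q)$.

\begin{theorem}\label{th:bary}
Assume that $\Q$ is positive definite on $\ker B_+$ and that $B_+$ is onto. Every tuple $f$ with barycenter $a$ satisfies
\begin{equation}\label{eq:bary}
J(f)\ge I\,e^{-\Qs(a)} .
\end{equation}
\end{theorem}

Condition \eqref{eq:BW} forces $B_+$ to be onto, because $\dim\ker B_+\le s^+(\Q)$. Since $s^+(\Q)=\dim\ker B_++s^+(\Qs)$, the dimension condition then says exactly that $\Qs\le0$. So Theorem~\ref{th:BW} follows from \eqref{eq:bary} by truncating the $f_i$.

Non-Gaussian extremals do occur, for instance in the reverse H\"older inequality. The next definition accounts for all of them.

\begin{dfn}\label{def:elem}
A tuple $f$ is \emph{elementary} if there is a decomposition $H=E_0\oplus E_1\oplus\cdots\oplus E_r$, with $r\ge0$, such that:
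\begin{enumerate}
\item[(i)] $H_k=B_kE_0\oplus\cdots\oplus B_kE_r$ for every $k$.
\item[(ii)] For $s\ge1$, the space $E_s$ is a non-zero subspace of $\rad\Q$, each $B_k$ is injective or zero on $E_s$, and the set $T_s$ of those $k$ for which it is injective satisfies $\sum_{k\in T_s}c_k=1$.
\item[(iii)] There are $z\in E_0\cap\rad\Q$, positive multiples $g_k$ of centered Gaussian functions on $B_kE_0$, and probability densities $\varphi_s$ on $E_s$ such that, for almost all $x_s\in E_s$,
\[
f_k\big(B_k(x_0+\cdots+x_r)\big)=g_k\big(B_k(x_0-z)\big)\prod_{s\ge1:\ k\in T_s}\varphi_s(x_s).
\]
\end{enumerate}
A \emph{Gaussian companion} of $f$ is obtained by replacing $z$ with $0$ and each $\varphi_s$ with a centered Gaussian density.
\end{dfn}

\begin{theorem}\label{th:equality}
Assume that $0<I<\infty$.
\begin{enumerate}
\item A tuple with a barycenter achieves equality in \eqref{eq:bary} if and only if it is elementary and has a Gaussian companion $g$ with $J(g)=I$.
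\item Under \eqref{eq:BW}, the same condition characterizes all the minimizers of $J$, with no moment assumption.
\end{enumerate}
In particular, if there is an extremal tuple then there is a centered Gaussian one. If $\rad\Q=\{0\}$, then every extremal tuple consists of multiples of centered Gaussian functions.
\end{theorem}

This is a counterpart of Valdimarsson's description of the Brascamp-Lieb optimizers \cite{V}; see also Ammari \cite{A}. The closest earlier result is due to Li and Huang \cite{LH}. They found the equality cases in a continuous form of the Chen-Dafnis-Paouris inequality with blocks of equal dimension. In the discrete setting this is a case of (2) in which a Gaussian minimizer is given in advance.

We turn to positivity. For a subspace $V\subset H$, put $\Delta(V)=\dim V-\sum_kc_k\dim B_kV$.

\begin{theorem}\label{th:positivity}
Assume that $\Q$ is positive definite on $\ker B_+$. Then $I>0$ if and only if the following two conditions hold.
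\begin{enumerate}
\item[(a)] $B_+$ is onto, and $\Qs\le0$ on each factor $H_i$ of $H_+$.
\item[(b)] Whenever subspaces $V_i\subset W_i\subset H_i$ are such that $\prod V_i$ and $\prod W_i$ are $\Qs$-orthogonal, the spaces $V=\{x_a:a\in\prod V_i\}$ and $W=B_+^{-1}(\prod W_i)$ satisfy
\[
\Delta(V)+\Delta(W)\ge\Delta(H).
\]
\end{enumerate}
\end{theorem}

A criterion was given under \eqref{eq:BW} in \cite[Section 8]{BW}. When $\Q=0$, condition (b) reduces to $\Delta(H)=0$ and $\Delta(V)\ge0$, which is \cite[Theorem 1.5]{BW}. For the kernel $e^{x_1x_2}$ on $\R^2$ it gives $c_1=c_2\ge1$.

Section~\ref{sec:degenerate} disposes of the degenerate data. Section~\ref{sec:proof} proves Theorems~\ref{th:main} and~\ref{th:bary}. It follows the scheme of \cite{NT1}: find a minimizer in a regularized class, convolve it with itself, and apply the central limit theorem. The quadratic penalization and the passage through even functions were used in \cite{CW} for the limiting problem. The new point is the estimate \eqref{eq:apriori}, obtained by averaging over signs. It provides the compactness for which log-concavity was needed.

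Section~\ref{sec:extremals} contains the proof of Theorem~\ref{th:equality}. Section~\ref{sec:consequences} gives an explicit geometric inequality and a forward-reverse form. Theorem~\ref{th:positivity} is proved in Section~\ref{sec:positivity}.

The papers \cite{M,NT2,MNT} also consider functions that are more log-concave than prescribed Gaussians, for which the constant can be better than $I$. Those refinements, which yield the Gaussian correlation inequality, are not consequences of our results.

\section{Degenerate data and the reduced kernel}\label{sec:degenerate}

\begin{fact}[{\cite[Lemma 2.3, Propositions 2.2 and 2.4]{BW}}]\label{fact}
\begin{enumerate}
\item[(i)] If a quadratic form $\mathcal R$ is positive definite on the kernel of a linear map $L$, then $\mathcal R+t|L\cdot|^2$ is positive definite for large $t$.
\item[(ii)] $I<\infty$ if and only if $\Q$ is positive definite on $\ker B_+$.
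\item[(iii)] If $B_+$ is onto and $\Q$ is not positive definite on $\ker B_+$, then $J\equiv+\infty$.
\end{enumerate}
\end{fact}

The surjectivity in the next lemma is \cite[Proposition 2.8]{BW}. The sign condition has an analogue in \cite{CW}.

\begin{lemma}\label{lem:sign}
If $0<I<\infty$, then $B_+$ is onto and $\Qs\le0$ on each factor $H_i$.
\end{lemma}

\begin{proof}
Fix $i$ and a unit vector $v\in H_i$. Let $P$ be the orthogonal projection onto $v^\perp$ and let $N=\ker(PB_i)\cap\bigcap_{l\ne i}\ker B_l$. Suppose that $\Q$ is positive definite on $N$, and take
\[
g_i(y)=e^{-t|Py|^2-s\scalar{y,v}^2},\qquad g_l(y)=e^{-t|y|^2}\ \ (l\neq i),\qquad g_j(y)=e^{-\beta|y|^2}.
\]
By Fact~\ref{fact}(i), for $t$ large and $\beta$ small there is $\kappa>0$ such that $\Phi_g(x)\le e^{-\kappa|x|^2}$ for all $s>0$. Since $\int g_i\to\infty$ as $s\to0$, we get $I=0$, a contradiction.

Hence some non-zero $x\in N$ has $\Q(x)\le0$. By Fact~\ref{fact}(ii), $x\notin\ker B_+$. So $B_+x$ is a non-zero multiple of $(0,\ldots,v,\ldots,0)$, and both claims follow.
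\end{proof}

Suppose that both assumptions of Theorem~\ref{th:main} fail. Then $I=+\infty$, and there is a relation $\sum_i\scalar{v_i,B_ix}\equiv0$ with, say, $v_1\ne0$. Let $f_k$ be the indicator function of the unit ball for $k\neq1$, and let $f_1$ be the indicator function of the union of the unit balls centered at $\pm tv_1$. This tuple is even and centered, and $\Phi_f\equiv0$ for large $t$. This proves the last assertion of Theorem~\ref{th:main}.

By Fact~\ref{fact}(iii), and since there is nothing to prove when $I=0$, it remains to prove the lower bounds of Theorems~\ref{th:main} and~\ref{th:bary} when $0<I<\infty$. We assume this throughout Sections~\ref{sec:proof} and~\ref{sec:extremals}.

When $B_+$ is onto and $\Q$ is positive definite on $H_0:=\ker B_+$, the map $a\mapsto x_a$ provides \emph{adapted coordinates}:
\[
H=H_0\oplus H_1\oplus\cdots\oplus H_{m^+},\qquad B_ix=x_i,\qquad \Q(x)=\Q(x_0)+\Qs(x_1,\ldots,x_{m^+}).
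\]
Such a linear change of variables only multiplies $J$ by a constant.

\section{Proof of Theorems \ref{th:main} and \ref{th:bary}}\label{sec:proof}

\subsection{Rotating a pair of tuples}\label{sec:rotation}
We recall an identity of K.~Ball (see \cite[Lemma 6.1]{BCCT}). Let $f,f'$ be normalized tuples and let $\theta$ be an angle. For independent $Y_k,Y_k'$ with densities $f_k,f_k'$, put
\[
U_k=Y_k\cos\theta+Y_k'\sin\theta,\qquad V_k=-Y_k\sin\theta+Y_k'\cos\theta .
\]
Let $h_k$ be the density of $U_k$. When $0<h_k(y)<\infty$, let
\[
f_k^y(v)=\frac{f_k(y\cos\theta-v\sin\theta)\,f_k'(y\sin\theta+v\cos\theta)}{h_k(y)}
\]
be the density of $V_k$ given $U_k=y$. For $u\in H$ we write $f^u=(f_k^{B_ku})_k$. The form $\Q(x)+\Q(x')$ is invariant under the rotation, so Tonelli's theorem gives
\begin{equation}\label{eq:ball}
J(f)J(f')=\int_H\Phi_h(u)\,J(f^u)\,du .
\end{equation}
Where $f^u$ is undefined, the integrand is to be read as $\Phi_h(u)$. Indeed, for almost every such $u$, either some $h_i(B_iu)$ vanishes and the inner integral is $0$, or only some $h_j(B_ju)$ vanish and the inner integral is $+\infty$, because $B_+$ is onto.

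When $f'=f$ and $\theta=\pi/4$ we write $f^{(1)}$ for $h$, and we set $f^{(n+1)}=(f^{(n)})^{(1)}$. In this case \emph{the tuples $f^u$ are even}, whatever $f$ is. For a linear form $\lambda$ on $H_+$, put $J_\lambda(f)=\int e^{\lambda(B_+x)}\Phi_f(x)\,dx$. The same change of variables gives
\begin{equation}\label{eq:ball2}
J_\lambda(f)^2=\int_He^{\sqrt2\lambda(B_+u)}\,\Phi_{f^{(1)}}(u)\,J(f^u)\,du .
\end{equation}

\begin{lemma}\label{lem:clt}
Let $f$ be a normalized centered tuple such that the $f_i$ have finite second moments. Along a subsequence, $\Phi_{f^{(n)}}$ converges almost everywhere, either to $+\infty$ or to $\Phi_g$. Here $g$ is a normalized centered Gaussian tuple, and $g_i$ has the same covariance as $f_i$ for all $i$.
\end{lemma}

\begin{proof}
The function $f_k^{(n)}$ is the density of $S_N/\sqrt N$, where $S_N$ is the sum of $N=2^n$ independent copies of $Y_k$. If $Y_k$ has mean zero and finite variance, then $f_k^{(n)}$ converges in $L^1$ to the centered Gaussian density with the same covariance. This is Prokhorov's local limit theorem \cite{P}; see \cite{BC} for its statement in $\R^d$. It applies to all $k\le m^+$.

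Otherwise $f_k^{(n)}\to0$ in $L^1_{\mathrm{loc}}$. If the variance is finite and the mean is not zero, this follows from the law of large numbers. If some $\scalar{\xi,Y_k}$ has infinite variance, its characteristic function $\chi$ satisfies $(1-|\chi(t)|^2)/t^2\to\infty$ as $t\to0$, by Fatou's lemma. Thus $\chi(t/\sqrt N)^N\to0$ for $t\ne0$. Integrating against the standard Gaussian measure gives $\E e^{-\scalar{\xi,S_N}^2/2N}\to0$, which proves the claim.

Pass to a subsequence along which all the $f_k^{(n)}$ converge almost everywhere. The conclusion follows, since the $B_k$ are onto and the $c_j$ are negative.
\end{proof}

\subsection{A class of test functions}
For $\Lambda>0$, let $\mathcal S_\Lambda$ be the set of even normalized tuples such that each $f_k$ is positive and $\log f_k+\Lambda|\cdot|^2/2$ is convex. This class has three properties.

\smallskip
(S1) \emph{The functions $f_k$ are bounded by a constant depending only on $\Lambda$ and the dimensions.} For each $y$ there is $p$ with $f_k(y+z)\ge f_k(y)e^{\scalar{p,z}-\Lambda|z|^2/2}$ for all $z$. It suffices to integrate in $z$.

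\smallskip
(S2) \emph{If $f\in\mathcal S_\Lambda$, $f'=f$ and $\theta=\pi/4$, then $f^{(1)}$ and all the $f^u$ belong to $\mathcal S_\Lambda$.} Indeed,
\[
f_k\Big(\frac{y-v}{\sqrt2}\Big)f_k\Big(\frac{y+v}{\sqrt2}\Big)e^{\Lambda(|y|^2+|v|^2)/2}
\]
is log-convex in $(y,v)$, and integrals of log-convex functions are log-convex.

\smallskip
(S3) \emph{Every sequence in $\mathcal S_\Lambda$ has a subsequence along which each component converges pointwise, either to $0$ or to a positive function with the same convexity property.} The even convex functions $\psi=\log f_k+\Lambda|\cdot|^2/2$ are uniformly bounded above on bounded sets by (S1), and they satisfy $\psi(0)\le\psi(y)\le(\psi(0)+\psi(2y))/2$. So along a subsequence they either tend to $-\infty$ everywhere, or are locally bounded and converge.

\smallskip
For $\delta>0$, let $J^\delta\ge J$ be the functional associated with the form $\Q(x)-\delta|B_+x|^2$.

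\begin{prop}\label{prop:regular}
For all $\delta,\Lambda>0$ and all $f\in\mathcal S_\Lambda$, we have $J^\delta(f)\ge I$.
\end{prop}

\begin{proof}
We use adapted coordinates. The letter $\kappa$ stands for positive constants that do not depend on $f\in\mathcal S_\Lambda$. By (S1) we have $f_j^{c_j}\ge\kappa$. Integrating out $x_0$, we obtain
\[
J^\delta(f)\ge\kappa\int_{H_+}e^{-\Qs(x_1,\ldots,x_{m^+})}\prod_ie^{\delta|x_i|^2}f_i(x_i)^{c_i}\,dx .
\]
The product is invariant under the sign changes $x_i\mapsto\pm x_i$. The average of $\Qs(\pm x_1,\ldots,\pm x_{m^+})$ over all signs is $\sum_i\Qs(0,\ldots,x_i,\ldots,0)$, which is non-positive by Lemma~\ref{lem:sign}. Jensen's inequality therefore gives
\begin{equation}\label{eq:apriori}
J^\delta(f)\ge\kappa\prod_i\int_{H_i}e^{\delta|y|^2}f_i(y)^{c_i}\,dy .
\end{equation}
Let $0<\varepsilon<\delta/\max(1,c_1,\ldots,c_{m^+})$. By H\"older's inequality if $c_i>1$, and by (S1) if $c_i\le1$,
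\[
\int e^{\delta|y|^2}f_i^{c_i}\ge\kappa\Big(\int e^{\varepsilon|y|^2}f_i\Big)^{\max(1,c_i)} .
\]
The last integral is at least $1$. Hence $J^\delta(f)\ge\kappa\prod_i\int e^{\varepsilon|y|^2}f_i\ge\kappa$.

Thus $I_\delta:=\inf_{\mathcal S_\Lambda}J^\delta$ is positive, and we may assume that it is finite. Take a minimizing sequence which converges pointwise as in (S3), and call the limit $f$. The integrals $\int e^{\varepsilon|y|^2}f_i$ are bounded along the sequence. Together with (S1), this shows that each limit $f_i$ is a probability density with finite second moment. By Fatou's lemma,
\[
\int e^{\delta|B_+x|^2}\Phi_f(x)\,dx\le I_\delta .
\]
In particular no $f_j$ is zero. Also $\int f_j\le1$ and $c_j<0$, so $J^\delta(f)\le I_\delta$. After normalization, $f$ is a minimizer of $J^\delta$ in $\mathcal S_\Lambda$.

Identity \eqref{eq:ball} for $J^\delta$ and (S2) give $I_\delta^2\ge I_\delta J^\delta(f^{(1)})$. So $f^{(1)}$ is a minimizer too, and by induction so is every $f^{(n)}$. Lemma~\ref{lem:clt} and Fatou's lemma provide a centered Gaussian tuple $g$ with $I_\delta\ge J^\delta(g)\ge I$.
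\end{proof}

\subsection{Approximation argument}
We now prove that
\begin{equation}\label{eq:even}
J(f)\ge I\quad\text{for every even tuple }f .
\end{equation}
By Fact~\ref{fact}(i), we can fix $L$ large and $\beta>0$ small so that
\[
G(x)=\exp\Big(-\Q(x)+|B_+x|^2-L\sum_ic_i|B_ix|^2+\beta\sum_j|c_j|\,|B_jx|^2\Big)
\]
is integrable. Replacing $f_i$ with $\min(f_i,R)\mathbf 1_{\{|y|\le R\}}$ and $f_j$ with $f_j+R^{-1}e^{-\beta|y|^2}$ decreases $\Phi_f$, and the integrals of these functions tend to those of $f_i$ and $f_j$ as $R\to\infty$. So we may assume that $f$ is normalized, that the $f_i$ are bounded with compact support, and that $f_j\ge\eta e^{-\beta|y|^2}$ for some $\eta>0$.

Let $f_{k,t}$ be the convolution of $f_k$ with the centered Gaussian density of covariance $t\,\Id$. The tuple $f_t=(f_{k,t})_k$ belongs to $\mathcal S_{1/t}$, because Laplace transforms are log-convex. For all small $t$ we have
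\[
f_{i,t}(y)\le Ce^{-L|y|^2}\quad\text{and}\quad f_{j,t}(y)\ge C^{-1}e^{-\beta|y|^2},
\]
with $C$ independent of $t$. Hence $e^{t|B_+x|^2}\Phi_{f_t}$ is dominated by a multiple of $G$, and it tends to $\Phi_f$ almost everywhere as $t\to0$. By Proposition~\ref{prop:regular}, $J(f)=\lim_{t\to0}J^t(f_t)\ge I$.

\subsection{From even functions to arbitrary barycenters}
The following statement, with $\lambda=0$, completes the proof of Theorems~\ref{th:main} and~\ref{th:bary}.

\begin{prop}\label{prop:tilt}
For every normalized tuple $f$ with barycenter $a$ and every linear form $\lambda$ on $H_+$,
\[
\int_He^{\lambda(B_+x-a)}\Phi_f(x)\,dx\ge I\,e^{-\Qs(a)} .
\]
\end{prop}

\begin{proof}
Truncating the $f_i$ to large balls decreases $\Phi_f$, and the masses and barycenters of the truncations converge. So we may assume that the $f_i$ have compact support. We have
\[
\Q(x+x_a)=\Q(x)+2\Qs(a,B_+x)+\Qs(a).
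\]
Translating $f_k$ by $-B_kx_a$ and changing $\lambda$, we may thus assume that $a=0$.

By \eqref{eq:ball2} and \eqref{eq:even}, $J_\lambda(f)^2\ge I\,J_{\sqrt2\lambda}(f^{(1)})$. Iterating, with $N=2^n$,
\[
J_\lambda(f)^N\ge I^{N-1}J_{\sqrt N\lambda}(f^{(n)})\ge I^{N-1}\int_{\{\lambda(B_+x)\ge0\}}\Phi_{f^{(n)}} .
\]
By Lemma~\ref{lem:clt} and Fatou's lemma, the last integral has lower limit at least $I/2$ along a subsequence. Taking $N$-th roots gives $J_\lambda(f)\ge I$.
\end{proof}

\section{Extremal functions}\label{sec:extremals}

The sufficiency in Theorem~\ref{th:equality} is a direct computation. Let $f$ be elementary. Since $z$ and the spaces $E_s$, $s\ge1$, lie in $\rad\Q$, and $\sum_{k\in T_s}c_k=1$, we have
\[
\Phi_f(x_0+\cdots+x_r)=e^{-\Q(x_0-z)}\prod_kg_k\big(B_k(x_0-z)\big)^{c_k}\prod_{s\ge1}\varphi_s(x_s).
\]
This also holds where some $\varphi_s$ vanishes, because $T_s$ contains an index $i\le m^+$. So $J(f)$ depends neither on $z$ nor on the $\varphi_s$, and $f$ has the same value as its companions. If $f$ has a barycenter $a$, then $a\in B_+(\rad\Q)$ and $\Qs(a)=0$.

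It remains to show that extremal tuples are elementary. In this section all tuples are normalized. We call $f$ \emph{extremal} if it has a barycenter and achieves equality in \eqref{eq:bary}. When $J(f)<\infty$, we denote by $\pi_f$ the probability measure with density $\Phi_f/J(f)$.

\subsection{First variation}

\begin{lemma}\label{lem:EL}
If $f$ is extremal with barycenter $a$, then $a\in\rad\Qs$, and the image of $\pi_f$ under $B_k$ has density $f_k$ for every $k$.
\end{lemma}

\begin{proof}
Write $-2\Qs(a,y)=\sum_i\ell_i(y_i)$ with linear forms $\ell_i$, and let $X$ have law $\pi_f$. Replace one function $f_k$ with $(1+\varepsilon\varphi)f_k$, where $\varphi$ is bounded. By \eqref{eq:bary}, the sum of $\log J$ and of the value of $\Qs$ at the barycenter is minimal at $\varepsilon=0$. Differentiating, we find that $B_jX$ has density $f_j$ and that $B_iX$ has density
\[
\big(1+c_i^{-1}\ell_i(y-a_i)\big)f_i(y).
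\]
Consequently $Z=\sum_i\ell_i(B_iX-a_i)$ is almost surely at least $-\sum_ic_i$, and
\[
\E Z=\sum_ic_i^{-1}\int\ell_i(y-a_i)^2f_i(y)\,dy\in[0,\infty].
\]
Proposition~\ref{prop:tilt} gives $\E e^{-tZ}\ge1$ for $t>0$. As $t$ decreases to $0$, the variable $(1-e^{-tZ})/t$ increases to $Z$. Hence $\E Z\le0$, and all the $\ell_i$ vanish.
\end{proof}

\subsection{Comparison with a Gaussian minimizer}\label{sec:comparison}
Suppose that $\gamma=(\gamma_k)$ is a centered Gaussian tuple with $J(\gamma)=I$. Give $H$ the Euclidean structure for which $\pi_\gamma$ is the standard Gaussian measure, with density $\gamma_H$. Identify $H_k$ with $(\ker B_k)^\perp$ by means of $B_k$. (These are not the adapted coordinates of Section~\ref{sec:degenerate}.) Then $B_k$ becomes an orthogonal projection $P_k$, and by Lemma~\ref{lem:EL} the density $\gamma_k$ is standard. Since $\Phi_\gamma$ is proportional to $\gamma_H$,
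\[
\Q(x)=\tfrac12\scalar{Mx,x},\qquad M=\Id-\sum_kc_kP_k,\qquad \rad\Q=\ker M .
\]

Given a tuple $f$, apply Subsection~\ref{sec:rotation} with $f'=\gamma$ and $\theta=\pi/4$. The densities $h_k$ are smooth and positive, and the $f_k^y$ have moments of all orders. Put $\psi_k=\log(h_k/\gamma_k)$. Differentiating the convolution gives
\begin{equation}\label{eq:score}
\E[V_k\mid U_k=y]=-\nabla\psi_k(y).
\end{equation}
So $f^u$ has barycenter $a(u)=\big(-\nabla\psi_i(P_iu)\big)_i$.

\begin{lemma}\label{lem:structure}
Assume that $J(f)=I$, that $J(h)\ge I$, and that $\Qs(a(u))\le0$ for all $u$. Then $f$ is elementary. Moreover there is a smooth function $\psi$ on $H$ such that, for all $u$ and $k$,
\begin{equation}\label{eq:psi}
P_k\nabla\psi(u)=\nabla\psi_k(P_ku)\quad\text{and}\quad M\nabla\psi(u)=0 .
\end{equation}
\end{lemma}

The assumption $J(h)\ge I$ holds when $f$ is centered, and also under \eqref{eq:BW}.

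\begin{proof}
By \eqref{eq:ball} and \eqref{eq:bary},
\[
I^2=\int\Phi_h(u)J(f^u)\,du\ge I\int\Phi_h(u)e^{-\Qs(a(u))}du\ge I\,J(h)\ge I^2 .
\]
So for almost every $u$ the tuple $f^u$ is extremal and $J(f^u)=I$.

Let $X,X'$ be independent with laws $\pi_f,\pi_\gamma$, and put $U=(X+X')/\sqrt2$ and $V=(X'-X)/\sqrt2$. The change of variables behind \eqref{eq:ball} shows that $U$ has density $p=\Phi_h/I$, and that the law of $V$ given $U=u$ is $\pi_{f^u}$. Put $\psi=\log(p/\gamma_H)$. As in \eqref{eq:score}, the mean of $\pi_{f^u}$ is $-\nabla\psi(u)$. Lemma~\ref{lem:EL} applied to $f^u$ then gives the first identity in \eqref{eq:psi}, for almost every $u$ and hence for all $u$. Since $\psi-\sum_kc_k\psi_k\circ P_k$ is constant, we get $\nabla\psi=\sum_kc_kP_k\nabla\psi$, which is the second identity.

By \eqref{eq:psi}, the Hessian of $\psi$ commutes with every $P_k$. For $T\subset\{1,\ldots,m\}$ let
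\[
E_T=\bigcap_{k\in T}H_k\cap\bigcap_{k\notin T}H_k^\perp ,
\]
and let $E_*$ be the orthogonal complement of the sum of these mutually orthogonal spaces. The Hessian preserves each $E_T$ and $E_*$. So $\psi$ is a sum of functions of the corresponding components of $u$.

We claim that the term on $E_*$ is a polynomial of degree at most two. Let $\Theta$ be the third derivative of $\psi$ at some point. In this symmetric trilinear form, $P_k$ can be moved from any argument to any other. Therefore
\[
\Theta(P_kP_{k'}\xi,\eta,\zeta)=\Theta(\xi,P_k\eta,P_{k'}\zeta)=\Theta(P_{k'}P_k\xi,\eta,\zeta).
\]
The space $N=\{\xi:\Theta(\xi,\cdot,\cdot)=0\}$ is thus invariant under the $P_k$ and contains the ranges of their commutators. It follows that the $P_k$ commute on $N^\perp$. Hence $N^\perp\subset\bigoplus_TE_T$, that is $E_*\subset N$, and the claim is proved.

On $E_T$ the operator $M$ is the scalar $1-\sum_{k\in T}c_k$. By \eqref{eq:psi}, the term of $\psi$ on $E_T$ is constant unless this scalar is zero. Let $E_1,\ldots,E_r$ be the non-zero spaces $E_T$ for which it is zero, and let $E_0$ be the orthogonal complement of their sum. Conditions (i) and (ii) of Definition~\ref{def:elem} hold.

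The components of $U$ along $E_0,\ldots,E_r$ are independent, and the one along $E_0$ is Gaussian. Dividing characteristic functions by that of $X'/\sqrt2$, we see that the same is true of $X$. Let $z$ be the mean of the $E_0$-component of $X$. At the point $u=z/\sqrt2$, the $E_0$-component of $\nabla\log p$ vanishes, so that of $\nabla\psi$ equals $z/\sqrt2$. Hence $z\in\ker M$.

Finally, \eqref{eq:psi} shows that $p(u)$ is the product of $h_k(P_ku)$ and a function of $u-P_ku$. So $P_kU$ has density $h_k$. Dividing characteristic functions again, $P_kX$ has density $f_k$. This is condition (iii), where $\varphi_s$ is the density of the $E_s$-component of $X$.
\end{proof}

\subsection{Proof of Theorem \ref{th:equality}(1)}
Let $f$ be extremal with barycenter $a$. By Lemma~\ref{lem:EL}, $x_a\in\rad\Q$. Translation by $x_a$ preserves $J$ and the class of elementary tuples. So we may assume that $f$ is centered and $J(f)=I$.

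We have to find a Gaussian minimizer and to check the sign condition of Lemma~\ref{lem:structure}. The form $\Qs$ is only known to be non-positive on each factor $H_i$, so we will vary one index $i$ at a time.

\medskip
\emph{Step 1: a family of Gaussian minimizers.} Apply Subsection~\ref{sec:rotation} with $f'=f$ and $\theta=\pi/4$. The tuples $f^u$ are even and $f^{(1)}$ is centered, so
\[
I^2=\int\Phi_{f^{(1)}}(u)J(f^u)\,du\ge I\,J(f^{(1)})\ge I^2 .
\]
Hence $J(f^{(1)})=I$, and $J(f^u)=I$ for almost every $u$ with $B_+u\in\prod S_i$, where $S_i=\{f_i^{(1)}>0\}$. On the event $\{|U_i|\le R\}$ we have $|V_i|^2\le C_R(1+|Y_i|)(1+|Y_i'|)$. Therefore $f_i^y$ has a finite covariance $K_i(y)$ for almost every $y\in S_i$.

The argument just given applies to these minimizers $f^u$, so all the $(f^u)^{(n)}$ are minimizers. By Lemma~\ref{lem:clt} and Fatou's lemma, for almost every $y\in\prod S_i$ there is a centered Gaussian minimizer whose $i$-th function has covariance $K_i(y_i)$ for every $i$. Call such a point $y$ good. By Fubini's theorem there is a good point $y^0$ which, for each $i$, remains good when its $i$-th coordinate is replaced by almost any element of $S_i$. Let $\gamma$ be a Gaussian minimizer attached to $y^0$. From now on we use the Euclidean structure of Subsection~\ref{sec:comparison}.

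\medskip
\emph{Step 2: Gaussian marginals.} Let $F_i$ be the largest subspace of $\ker M\cap\bigcap_{l\ne i}H_l^\perp$ which is invariant under all the $P_k$. If $x\in F_i\cap H_i^\perp$, then
\[
0=\scalar{Mx,x}=|x|^2+\sum_j|c_j|\,|P_jx|^2,
\]
so $x=0$. Since $F_i$ is invariant under $P_i$, it follows that $F_i\subset H_i$. In particular the spaces $F_i$ are mutually orthogonal. We claim that \emph{the marginal of $f_i$ on $H_i\cap F_i^\perp$ is the standard Gaussian density}.

For almost every $y\in S_i$ there is a centered Gaussian minimizer $\gamma'$ such that $\gamma'_l=\gamma_l$ for $l\ne i$, and $\gamma_i'$ has covariance $K_i(y)$. For this tuple $\psi_l=0$ when $l\ne i$. So $a(u)$ lies in the factor $H_i$, and $\Qs(a(u))\le0$ by Lemma~\ref{lem:sign}. Lemma~\ref{lem:structure} applies to $\gamma'$. Here $\nabla\psi$ is a symmetric linear map $S$. By \eqref{eq:psi} it commutes with all the $P_k$, and it satisfies $MS=0$ and $P_lS=0$ for $l\neq i$. Thus the range of $S$ lies in $F_i$. On $H_i$ we have $P_iS=\nabla\psi_i=\Id-2(\Id+K_i(y))^{-1}$. Therefore $K_i(y)\xi=\xi$ for all $\xi\in H_i\cap F_i^\perp$.

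Fix such a unit vector $\xi$, and let $Z,Z'$ be independent copies of $\scalar{\xi,Y_i}$. We have shown that
\[
\E\big[(Z-Z')^2\mid Z+Z'\big]=2 .
\]
We conclude as in Lukacs' characterization of the normal law \cite{Lu}. The variable $Z$ is centered with variance $1$, and its characteristic function satisfies $\chi\chi''-(\chi')^2=-\chi^2$. Hence $\chi(t)=e^{-t^2/2}$ on the largest interval around $0$ where $\chi\neq0$, which must be all of $\R$. The claim follows.

\medskip
\emph{Step 3: making all the $f_l$ but one Gaussian.} Fix $i$ and let $F=\bigoplus_{l\ne i}F_l$. This subspace of $\rad\Q$ is invariant under all the $P_k$, so $H_k=P_kF^\perp\oplus P_kF$. Let $J_F$ be the functional on $F$ associated with the maps $P_k\colon F\to P_kF$, the exponents $c_k$ and the zero form. Since $\sum_kc_kP_k=\Id$ on $F$, it takes the value $1$ at the standard Gaussian densities.

We first check that $J_F\ge1$. Let $\varphi$ be a tuple for $J_F$. By truncation we may assume that it has a barycenter. Multiply each $\varphi_k$ by the standard Gaussian density of $P_kF^\perp$. The resulting tuple for $J$ has value $I\,J_F(\varphi)$. Its barycenter lies in $\prod_lP_lF=B_+F\subset\rad\Qs$. So \eqref{eq:bary} gives $J_F(\varphi)\ge1$.

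Let $\bar f_k$ be the marginal of $f_k$ on $P_kF^\perp$, and let $\hat f_k$ be the product of $\bar f_k$ with the standard Gaussian density of $P_kF$. Applying $J_F\ge1$ on each translate of $F$, we get
\begin{align*}
J(f)&=\int_{F^\perp}e^{-\Q(x)}\int_F\prod_kf_k(P_kx+P_kw)^{c_k}\,dw\,dx\\
&\ge\int_{F^\perp}e^{-\Q(x)}\prod_k\bar f_k(P_kx)^{c_k}\,dx=J(\hat f).
\end{align*}
Vanishing marginals are handled as in \eqref{eq:ball}. Now $P_iF=\{0\}$, so $\hat f_i=f_i$. For $l\ne i$ we have $P_lF=F_l$, so $\hat f_l=\gamma_l$ by Step 2. Thus $\hat f$ is a centered minimizer.

As in Step 2, Lemma~\ref{lem:structure} applies to $\hat f$. The function $\psi_i$ is the same for $\hat f$ as for $f$, so \eqref{eq:psi} yields
\[
(0,\ldots,\nabla\psi_i(y),\ldots,0)\in B_+(\ker M)=\rad\Qs\qquad\text{for all }y\in H_i .
\]
Summing over $i$, we find that for the tuple $f$ itself $a(u)\in\rad\Qs$ for all $u$. By Lemma~\ref{lem:structure}, $f$ is elementary. \qed

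\subsection{Proof of Theorem \ref{th:equality}(2)}
Assume \eqref{eq:BW}, so that $\Qs\le0$ and $J\ge I$ on all tuples, and let $J(f)=I$. If a centered Gaussian minimizer exists, Lemma~\ref{lem:structure} applies directly to $f$. By part (1), it is therefore enough to produce a minimizer which has a barycenter. Such a minimizer is extremal, because $\Qs\le0$.

Apply Subsection~\ref{sec:rotation} with $f'=f$ and an arbitrary angle $\theta$. As in Step 1, $J(f^u)=I$ for almost every $u$ with $\Phi_h(u)>0$. As $\theta$ varies, $U_i$ describes an ellipse, possibly flat, with velocity $V_i$. The part of this curve inside a ball of radius $R$ has length at most $2\pi R$. Hence
\[
\int_0^{2\pi}\E\big[|V_i|\mathbf 1_{\{|U_i|\le R\}}\big]\,d\theta\le2\pi R .
\]
So for almost every $\theta$, almost all the conditional densities $f_i^y$ have a finite first moment. A suitable $f^u$ is the required minimizer. \qed

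\section{Geometric and forward-reverse inequalities}\label{sec:consequences}

\subsection{Beyond the range of Chen, Dafnis and Paouris}
Let $X$ be a centered Gaussian vector in $\R^m$ with unit variances and invertible covariance matrix $\Sigma$, and let all the $c_k$ be positive. By \cite{CDP}, the inequality
\begin{equation}\label{eq:CDP}
\E\prod_k\varphi_k(X_k)^{c_k}\ge\prod_k\big(\E\varphi_k(X_k)\big)^{c_k}
\end{equation}
holds for all non-negative $\varphi_k$ if and only if $\Sigma^{-1}\le\diag(c_k)$. For centered functions and ferromagnetic vectors, only the diagonal entries of this matrix inequality are needed. The case $m=2$ is the improved reverse hypercontractivity of \cite{NT0,CFL}.

\begin{corollary}
Assume that the off-diagonal entries of $\Sigma^{-1}$ are non-positive. Then \eqref{eq:CDP} holds for all non-negative $\varphi_k$ with $\E X_k\varphi_k(X_k)=0$ if and only if $c_k\ge(\Sigma^{-1})_{kk}$ for every $k$.
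\end{corollary}

\begin{proof}
Put $N=\diag(c_k)-\Sigma^{-1}$. Up to a constant, the ratio of the two sides of \eqref{eq:CDP} is $J(f)$, with $\Q(x)=-\scalar{Nx,x}/2$ and $f_k(y)=\varphi_k(y)e^{-y^2/2}$. The condition is necessary by Lemma~\ref{lem:sign}.

If it holds, then $N$ has non-negative entries. By Theorem~\ref{th:main} we only need to consider $f_k(y)=\exp(-e^{t_k}y^2/2)$. Let $D_t=\diag(c_ke^{t_k})$. Twice the logarithm of the ratio is $\phi(t)-\phi(0)$, where
\[
\phi(t)=\sum_kc_kt_k-\log\det(D_t-N)=\sum_kc_kt_k-\log\det D_t+\sum_{n\ge1}\frac{\tr\big((D_t^{-1}N)^n\big)}{n}.
\]
By the Perron-Frobenius theorem, the series converges exactly when $D_t-N$ is positive definite, and otherwise the ratio is infinite. Each trace is a non-negative combination of exponentials of linear forms in $t$, so $\phi$ is convex. Since $\partial_k\phi(0)=c_k-c_k\Sigma_{kk}=0$, it is minimal at $0$.
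\end{proof}

\subsection{Forward-reverse form}
Assume that $H=H_+$ and that the $B_i$ are the coordinate projections. The condition $\Phi_f\le1$ then reads
\[
\prod_if_i(x_i)^{c_i}\le e^{\Q(x)}\prod_jf_j(B_jx)^{|c_j|}.
\]
Let $D$ be the supremum of $\prod_k(\int g_k)^{c_k}$ over the centered Gaussian tuples $g$ with $\Phi_g\le1$.

\begin{corollary}
Every centered tuple $f$ with $\Phi_f\le1$ satisfies $\prod_k(\int f_k)^{c_k}\le D$.
\end{corollary}

This was known for $\Q=0$ \cite{LCCV,CL}, for $m=m^+$ \cite{CW}, and for log-concave functions \cite{MNT}. The idea of passing to the limit in the exponents goes back to Wolff, see \cite[Remark 4.5]{CL}.

\begin{proof}
We may assume that $D<\infty$. The Gaussian functions used in Lemma~\ref{lem:sign} then show that $\Q\le0$ on each $H_i$. For $p>0$, let $J'$ be the functional with form $p\Q$ and exponents $c_i'=pc_i+1$ and $c_j'=pc_j$. Its integrand is $\Phi_f^p\prod_if_i(x_i)$, so
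\[
J'(f)\le\prod_k\Big(\int f_k\Big)^{-pc_k}.
\]

Let $g$ be a centered Gaussian tuple with $J'(g)<\infty$, and write the corresponding integrand as $e^{-\mathcal R}$, with $\mathcal R$ positive definite. Put $n_i=\dim H_i$. On $H_i$ we have $e^{-\mathcal R}\ge g_i^{c_i'}$. By Fischer's determinant inequality,
\[
\int_He^{-\mathcal R}\ge\prod_i\int_{H_i}e^{-\mathcal R}\ge\prod_i(c_i')^{-n_i/2}\int g_i .
\]
Replacing each $g_i$ with $g_i^{1+1/(pc_i)}$ gives a tuple for which $\Phi=e^{-\mathcal R/p}\le1$. Hence
\[
\prod_k\Big(\int g_k\Big)^{pc_k}\le D^p\prod_i\Big(1+\frac1{pc_i}\Big)^{pc_in_i/2}\le D^p\prod_ie^{n_i/2}.
\]
Thus $J'(g)\ge D^{-p}\prod_i(ec_i')^{-n_i/2}$. By Theorem~\ref{th:main}, the same bound holds for $J'(f)$. Take $p$-th roots and let $p\to\infty$.
\end{proof}

\section{Positivity of the constant}\label{sec:positivity}

We prove Theorem~\ref{th:positivity}. Condition (a) is necessary by Lemma~\ref{lem:sign}, so we assume it. We use adapted coordinates, with $H_0,\ldots,H_{m^+}$ mutually orthogonal.

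\subsection{Necessity of (b)}
Let $V\subset W$ be as in (b), and let $R\ge1$. Let $D_k$ be the operator on $H_k$ which multiplies by $R$ on $B_kV$, by $1$ on a fixed complement of $B_kV$ in $B_kW$, and by $1/R$ on a fixed complement of $B_kW$. Let $D$ be the operator on $H$ which is the identity on $H_0$ and equals $D_i$ on $H_i$.

As $R\to\infty$, the maps $D_j^{-1}B_jD$ remain bounded, by construction. The forms $\Q\circ D$ also remain bounded, because $V$ and $W$ are $\Q$-orthogonal. Take
\[
f_i(y)=e^{-L|D_i^{-1}y|^2},\qquad f_j(y)=e^{-\beta|D_j^{-1}y|^2}.
\]
For $L$ large and $\beta$ small, we have $\Phi_f(Dx)\le e^{-\kappa|x|^2}$ with $\kappa>0$ independent of $R$. Therefore
\[
I\le J(f)\le C\det D\prod_k(\det D_k)^{-c_k}=C\,R^{\Delta(V)+\Delta(W)-\Delta(H)} .
\]
If $I>0$, the exponent of $R$ is non-negative.

\subsection{Sufficiency of (b)}
We use the compactness of orthonormal bases, as in the finiteness proof of \cite{BCCT}. Assume (b), and suppose that $J(g)\to0$ along a sequence of normalized centered Gaussian tuples. We omit the index of the sequence, and constants do not depend on it.

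Diagonalize the covariance of each $g_i$ in an orthonormal basis of $H_i$, and add a fixed orthonormal basis of $H_0$. This gives a basis $(\tilde e_\alpha)$ of $H$. Write the eigenvalues as $e^{2w_\alpha}$, and put $w_\alpha=0$ for the vectors of $H_0$. After passing to a subsequence, $\tilde e_\alpha\to e_\alpha$. Call $(\alpha,\beta)$ an \emph{edge} if $e_\alpha,e_\beta\in H_+$ and $\Qs(e_\alpha,e_\beta)\ne0$; we allow $\alpha=\beta$. Put
\[
\omega_k(w)=\max\Big\{\sum_{\alpha\in S}w_\alpha:\ (B_ke_\alpha)_{\alpha\in S}\text{ is a basis of }H_k\Big\},\qquad
\mathcal L(w)=\sum_\alpha w_\alpha-\sum_kc_k\omega_k(w).
\]

We first show that $\mathcal L(w)\ge0$ if $w_\alpha+w_\beta\le0$ on all edges. For $t>0$, let
\[
V_t=\spn\{e_\alpha:w_\alpha>t\},\qquad W_t=\spn\{e_\alpha:w_\alpha>-t\}.
\]
These spaces have the form required in (b). They are $\Q$-orthogonal, since $w_\alpha>t$ and $w_\beta>-t$ imply that $(\alpha,\beta)$ is not an edge. The maximum defining $\omega_k$ is reached by selecting vectors greedily, in decreasing order of $w_\alpha$. This gives
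\[
\omega_k(w)=\int_0^\infty\big(\dim B_kV_t+\dim B_kW_t-\dim H_k\big)\,dt .
\]
The same formula with the identity map in place of $B_k$ gives $\sum_\alpha w_\alpha$. Hence
\[
\mathcal L(w)=\int_0^\infty\big(\Delta(V_t)+\Delta(W_t)-\Delta(H)\big)\,dt\ge0 .
\]

For general $w$, let $s$ be the maximum of $0$ and of the numbers $w_\alpha+w_\beta$ over all edges. Subtracting $s/2$ from the weights of the vectors of $H_+$ brings us back to the previous case. Since $\mathcal L$ is Lipschitz,
\begin{equation}\label{eq:L}
\mathcal L(w)\ge-Cs .
\end{equation}

Next we bound $J(g)$ from below. Let $X$ be a non-degenerate centered Gaussian vector in $H$ such that $B_iX$ has density $g_i$ for all $i$. Write $\mathsf h$ for the differential entropy. Jensen's inequality gives $\log J(g)\ge\mathsf h(X)+\E\log\Phi_g(X)$. Also $\E\log g_k(B_kX)\le-\mathsf h(B_kX)$, with equality for $k\le m^+$. Therefore
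\begin{equation}\label{eq:gibbs}
\log J(g)\ge\mathsf h(X)-\sum_kc_k\mathsf h(B_kX)-\E\Q(X).
\end{equation}
We take $X=\sum_\alpha e^{w_\alpha}\xi_\alpha\tilde e_\alpha$, where the $\xi_\alpha$ are jointly Gaussian standard variables chosen as follows. If $s=0$ they are independent, and $-\E\Q(X)\ge-C$ by (a). If $s>0$, pick an edge with $w_\alpha+w_\beta=s$, and distinguish two cases.
\begin{itemize}
\item If $e_\alpha$ and $e_\beta$ lie in different factors, give $\xi_\alpha$ and $\xi_\beta$ the correlation $\pm1/2$ whose sign is opposite to that of $\Qs(\tilde e_\alpha,\tilde e_\beta)$. Leave all the other variables independent.
\item If they lie in the same factor $H_i$, take all the variables independent, and use the Cauchy-Schwarz inequality for the semi-definite form $-\Qs$ on $H_i$.
\end{itemize}
In both cases (a) gives $-\E\Q(X)\ge e^s|\Qs(\tilde e_\alpha,\tilde e_\beta)|-C$. So, far enough along the sequence, $-\E\Q(X)\ge\kappa e^s-C$ with $\kappa>0$.

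The covariance of $X$ lies between $K/2$ and $3K/2$, where $K=\sum_\alpha e^{2w_\alpha}\tilde e_\alpha\otimes\tilde e_\alpha$. Hence $\mathsf h(X)\ge\sum_\alpha w_\alpha-C$, and $\mathsf h(B_iX)$ equals $\omega_i(w)$ up to a constant. By the Cauchy-Binet formula and the convergence $\tilde e_\alpha\to e_\alpha$, we eventually have $\det(B_jKB_j^*)\ge\kappa e^{2\omega_j(w)}$, so that $\mathsf h(B_jX)\ge\omega_j(w)-C$. Inserting these bounds in \eqref{eq:gibbs} and using \eqref{eq:L}, we obtain
\[
\log J(g)\ge\mathcal L(w)+\kappa e^s-C\ge\kappa e^s-Cs-C .
\]
The right-hand side is bounded from below for $s\ge0$. This contradicts $J(g)\to0$. \qed

\end{document}
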